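\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\m}{\mathsf m}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
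\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof that tree-weighted planar maps converge to Liouville
quantum gravity under circle packing and Riemann uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holden and Yu showed that spanning tree weighted planar maps, embedded by circle
packing or by Riemann uniformization, converge together with their Peano paths to
$\sqrt2$-Liouville quantum gravity surfaces decorated by $\mathrm{SLE}_8$, in the
disk, the sphere and the whole plane. We give one short proof of all six
statements. Its main estimate says that the map, drawn along the SLE, has
Dirichlet energy at most a constant times area. This makes every subsequential
limit quasiconformal, and independence of the increments of the encoding walk
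forces the limit to be conformal.
\end{abstract}

\section{Introduction}

Liouville quantum gravity (LQG) is expected to describe large random planar maps
when these are drawn in the plane by a discrete analogue of a conformal map. This
was first established for mated-CRT maps under the Tutte embedding \cite{GMS21}
and for uniform triangulations under the Cardy embedding \cite{HS23}. For maps
weighted by their number of spanning trees, Holden \cite{Hol} recently treated the
Tutte embedding, and Holden and Yu \cite{HY} treated circle packing and Riemann
uniformization.

The proof in \cite{HY} rests on three companion papers. From \cite{Hol} it takes a
translation invariant coupling of a lattice walk with the $0$-quantum cone, and a
transfer back to walks with independent steps. It builds cell configurations
isomorphic to the map, applies to them a theorem on ergodic scale-free
environments, and changes domain by means of extensions of the He--Schramm
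theorem. The purpose of this paper is to prove the same results without these
ingredients. No result of \cite{HY} or of its companions is used.

\subsection{Background and context}

\subsubsection{Planar maps and discrete conformal embeddings}

Surfaces are oriented, and homeomorphisms preserve orientation. A simple
triangulation $\Sigma$ of the sphere has a circle packing in $\Ch$. One of the
closed disk has a packing in $\ol\D$ whose boundary disks touch $\partial\D$. One
of the plane has a packing which fills either $\C$, in which case it is
\emph{parabolic}, or $\D$ \cite{HeS93}. We regard the packing as a homeomorphism
$g$ from $\Sigma$ onto $\Ch$, $\ol\D$, $\C$ or $\D$. Each interior edge is drawn
inside the two disks that it joins, each boundary vertex is put where its disk
touches $\partial\D$, and boundary edges run along $\partial\D$. The disk of a
vertex is then covered by the images of the triangles around that vertex.

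If all faces of a map have degree at least three, gluing regular polygons of unit
side gives a Riemann surface $\Sigma$. Uniformization provides a conformal
homeomorphism $g$ from $\Sigma$ onto one of the same four sets, and $\Sigma$ is
again called parabolic when this set is $\C$.

\subsubsection{Tree-weighted planar maps and the Mullin bijection}

For a real function $F$ put $d_F(s,t)=F_s+F_t-2\min_{[s,t]}F$. Mullin's bijection
\cite{Mul,She} encodes a map $M$ with a spanning tree by a nearest-neighbor walk
$\cZ=(\cL,\cR)$ on $\mathbb Z^2$. The tree, the dual tree, and the edges from the
center of each face to its corners form a triangulation $T$. The $k$th step of
the walk corresponds to a triangle $\tr(k)$, whose sides are two edges
$e_{k-1},e_k$ and an edge of one of the trees. The left endpoint of $e_k$ is on
the tree and its right endpoint is on the dual tree. The tree distance between the
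left endpoints of $e_i$ and $e_j$ is $d_\cL(i,j)$, and that between the right
endpoints is $d_\cR(i,j)$. There are three models.
\begin{itemize}
\item \emph{Disk.} With $\ell=\lceil\sqrt n\rceil$, a walk in $\mathbb Z_{\ge0}^2$
from $(\ell-1,0)$ to $(0,0)$ with $m$ steps has probability proportional to
$4^{-m}$. A triangle $\tr(0)$ with sides $e_0,e_m$ closes the boundary.
\item \emph{Sphere.} The walk is uniform among walks in $\mathbb Z_{\ge0}^2$ from
$(0,0)$ to $(0,0)$ with $m=2n$ steps. We identify $e_0$ with $e_m$ and put
$\tr(0)=\tr(m)$.
\item \emph{Whole plane.} The walk is a two-sided simple random walk.
\end{itemize}

\subsubsection{Liouville quantum gravity and mating of trees}

Throughout, $\gamma=\sqrt2$ and $Q=2/\gamma+\gamma/2$. Let $h$ be the field of a
$\gamma$-quantum cone in its circle average embedding, and let $\eta$ be an
independent space-filling $\mathrm{SLE}_8$, parametrized by the quantum area
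$\mu_h$ with $\eta(0)=0$. The boundary length process $Z=(L,R)$ consists of two
independent Brownian motions of variance $2|t|$, and it determines the decorated
surface \cite{DMS,ARS}. In the same way, an excursion of $Z$ in the quadrant from
$(0,0)$ to $(0,0)$ of duration $1$ encodes the unit area quantum sphere \cite{MS},
which we embed so that $\eta(0),\eta(1/4),\eta(1/2)$ are $\infty,1,0$. An
excursion from $(2,0)$ to $(0,0)$ encodes a quantum disk \cite{AG}. Its duration
$A$ has density $a^{-3}e^{-1/a}$, its boundary measure is denoted by $\nu_h$, and
we embed it in $\D$ with $\eta(A/2)=0$ and $\eta(0)=1$.

\subsection{Main results}

We follow the conventions of \cite{HY} for degenerate parts of the maps. For
circle packing, $\Sigma$ is the \emph{core} of $T$: every bigon enclosed by two
parallel edges is collapsed to one edge. On the sphere the enclosed side is the
one with at most a quarter of the triangles, and the core is declared empty unless
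every family of parallel edges leaves a component with at least three quarters of
them. A removed vertex is represented by the tangency point on the resulting edge.
For uniformization, we collapse faces of $M$ of degree one to vertices and faces
of degree two to edges until none is left, and $\Sigma$ is the resulting polygonal
surface.

In both cases the collapse is a map $\pi:T\to\Sigma$ which is a locally uniform
limit of homeomorphisms. We call $f=g\circ\pi$, or its composition with a M\"obius
map, an \emph{embedding} of $T$. There are thus two \emph{kinds} of embedding.

In the disk, sphere and whole-plane cases, respectively, set
\[
\TT=[0,A],\ [0,1],\ \R;\qquad \bar n=n,\ 2n,\ n;\qquad
k(t)=\lfloor mt/A\rfloor,\ \lfloor 2nt\rfloor,\ \lfloor nt\rfloor .
\]
The following statement combines \cite[Theorems 1.2--1.7]{HY}.

\begin{theorem}\label{thm:main}
Fix one of the three models and one of the two kinds of embedding. In the finite
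models, with probability tending to one, the core is nonempty and $M$ has at least
three vertices. In the whole-plane model $\Sigma$ is a.s.\ nonempty and parabolic.
One can couple the walks $\cZ^n$ with $Z$, and choose embeddings $f_n$ onto
$\ol\D$, $\Ch$ or $\C$, so that the following limits hold in probability.
\begin{enumerate}
\item The largest spherical diameter of a disk of the packing, or of an embedded
face of $M$, tends to $0$.
\item $\bar n^{-1/2}\cZ^n_{k(t)}\to\frac12Z_t$ uniformly on compact subsets of
$\TT$.
\item $\sup\{d_{\rm sp}(x,\eta(t)):t\in\TT,\ x\in f_n(\tr(k(t)))\}\to0$.
\item Put mass $2/\bar n$ at the center of each disk, degenerate ones included,
or, for uniformization, mass $4/\bar n$ on each embedded vertex of $M$ or on each
embedded face of $M$. These measures converge weakly to $\mu_h$; in the plane this
holds after restriction to any $B(0,r)$. In the disk, the measure which gives mass
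$2n^{-1/2}$ to each embedded boundary vertex, or to each embedded boundary edge,
converges to $\nu_h$.
\end{enumerate}
\end{theorem}

By Assertions 1 and 3, every path that runs through the embedded triangles in
order converges to $\eta$. This remains so if the triangles of a packing are drawn
with straight sides between the centers.

\subsection{Proof outline}

In Section~\ref{sec:energy} we place each vertex at $\eta(t)$, where $t$ is the
time of an incident triangle. We prove that the squared edge lengths in a region
sum to at most a constant times its area. The sum is an integral, over points $z$,
of the number of edges whose length exceeds their distance to $z$. The difficulty
is that $Z$ is not Brownian around the time at which $\eta$ hits $z$. We avoid it
by bounding the error of the classical dyadic coupling \cite{KMT} \emph{pathwise}
by oscillations of $Z$, which are local functions of the fields.

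Section~\ref{sec:qc} is deterministic. A length--area argument turns the energy
bound into compactness of all embeddings, up to the boundary, and shows that their
limits are quasiconformal. Deleting edges can only decrease energy, so the passage
to the core needs no further estimate. In Section~\ref{sec:conv} we show that the
Beltrami coefficient of a limit at $z$ is a function of the germ of the fields at
$z$. It is therefore deterministic, and by rotation invariance it vanishes. The
three topologies then follow together.

Several ideas come from earlier work. Strong couplings were used to compare these
maps with LQG, up to logarithmic factors, in \cite{GHS20}, and \cite{Hol} was the
first to obtain errors of order one near a Lebesgue typical point. An energy bound
for mated-CRT maps was proved by a law of large numbers in \cite{GMS19}. Ivrii and
Markovi\'c \cite{IM} used approximate quasiconformality and symmetry to identify
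limits of random circle packings. The closest precedent for
Sections~\ref{sec:qc} and~\ref{sec:iid} is \cite{OAI}, on flag-triangle
uniformization of spherical FK maps with $0<q<4$. That paper also passes through
comparison homeomorphisms, quasiconformal limits, local conditional laws, germ
triviality and rotation covariance, but obtains its annulus bounds differently.
The Cauchy--Schwarz step in Lemma~\ref{lem:walk} is borrowed from
\cite[Section 4.4]{HY}.

\medskip\noindent\textbf{Notation.} We write $|\cdot|$ for Lebesgue measure,
$\osc_J$ for oscillation on $J$, and $D^\circ$ for the interior of $D$. Diameters
and areas of images under embeddings are spherical. Constants $c,C$ may change
from line to line.

\section{Preliminaries}

\subsection{Mating of trees}\label{sec:mot}

A \emph{segment} is a set $\eta(J)$ with $J$ an interval, and $|J|$ is its
\emph{duration}. The left \emph{branch} of length $y$ from time $s$ is the curve
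$x\mapsto\eta(\inf\{t\ge s:L_t=L_s-x\})$, $0\le x\le y$. Right branches are defined
with $R$. Branches are flow lines of the field $h^{\rm IG}$ that generates $\eta$
\cite{IG4}, parametrized by quantum length. We use the following standard parts of
the theory \cite{DMS,IG4,MS,AG}; see also \cite[Sections 1.2 and 2]{GMS19}.

\begin{enumerate}[(F1)]
\item The curve $\eta$ is continuous and pushes Lebesgue measure forward to
$\mu_h$, and $\eta(s)=\eta(t)$ if $d_L(s,t)=0$ or $d_R(s,t)=0$. So $\eta(s)$ and
$\eta(t)$ are joined by two left branches of total length $d_L(s,t)$, and likewise
on the right. An open set covered by a segment is not visited at other times. On
the cone, $\eta(\pm\infty)=\infty$, and a fixed point, or the point $\eta(t)$ for a
fixed $t$, is a.s.\ visited only once.

\item On the cone, for fixed $t_0<\dots<t_q$, the cells $\eta([t_{p-1},t_p])$ are
closed Jordan domains whose boundaries are null for Lebesgue measure and for
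$\mu_h$. Let $a_p=\min_{[t_{p-1},t_p]}L$. The left boundary of cell $p$ consists
of an incoming and an outgoing arc, parametrized by the heights in
$[a_p,L_{t_{p-1}}]$ and $[a_p,L_{t_p}]$. For $p<p'$, the outgoing arc of $p$ is
glued to the incoming arc of $p'$ at each common height which is at most
$\min_{p<i<p'}a_i$. The same holds on the right, and these rules generate all
identifications.

\item The segments and branches contained in a ball are determined by
$h^{\rm IG}$ on any larger ball. Their durations, their lengths and the increments
of $Z$ along them are determined by the two fields there. They are preserved by
LQG coordinate changes. Adding $c$ to $h$ multiplies durations by $e^{\gamma c}$
and lengths by $e^{\gamma c/2}$. The unparametrized curve is invariant in law under
translations, dilations and rotations.

\item The decorated cone is invariant in law under time translation and Brownian
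scaling. In particular, for each $b>0$ a random dilation gives an embedding, the
\emph{$b$-embedding}, in which
$h|_\D=h^0-\gamma\log|\cdot|+\gamma^{-1}\log b$. Here $h^0$ is a whole-plane
Gaussian free field (GFF) with mean zero on $\partial\D$, independent of
$h^{\rm IG}$. As $b\to\infty$ the unit disks of these embeddings exhaust the cone.

\item In the sphere, and in the disk given $A$, let $I\subset\TT^\circ$ be a
compact interval. The increments of $Z$ on $I$ are absolutely continuous with
respect to Brownian motion, and the decorated surface $\eta(I)$ is the same
function of them as on the cone. In the disk, $\nu_h$ is the image of Lebesgue
measure on $[0,2]$ under $y\mapsto\eta(\inf\{t:L_t=y\})$.
\end{enumerate}

Almost surely $Z$ has no \emph{cone time} in $\TT^\circ$, that is, no $s$ such that
$Z-Z_s$ stays in $\R_{\ge0}^2$ on a one-sided neighborhood of $s$. Indeed, seen
from a nearby rational time, $s$ would be a common zero of two independent
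reflected Brownian motions, and planar Brownian motion does not return to its
starting point.

\subsection{Quantitative bounds on SLE and LQG}

Let $\sigma_z(r)$ be the maximal segment through $z$ that stays in $B(z,r)$. For
the cone with $b=1$, every $p>0$ and all $x\ge1$,
\begin{align}
&\PP[\D\not\subset\eta([-x,x])]\le Cx^{-c},\qquad
\PP[B(z,r/x)\not\subset\sigma_z(r)]\le Cx^{-c},\label{eq:cover}\\
&\PP[\text{some segment of duration $1/x$ meets $B(0,3/4)$ and has diameter}
>2x^{-q}]\le C_px^{-p},\label{eq:cell}
\end{align}
where $q=q(p)>0$. These are \cite[Lemma A.4 and (A.8)]{GHS19} and
\cite[Lemma 2.7]{GMS19}. We also use that $\mu_{h^0}(\D)$ has moments of all
positive orders below $4/\gamma^2=2$ \cite{RV}.

Let $\cG_\delta(z)$ be generated by the restrictions of $h$ and $h^{\rm IG}$ to
$B(z,\delta)$.

\begin{lemma}\label{lem:germ}
In a $b$-embedding let $z\ne z'$ be points of $\D\setminus\{0\}$. As $\delta\to0$,
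the fields on $B(z,\delta)$ and on $B(z',\delta)$ become independent in total
variation. The $\sigma$-field $\bigcap_\delta\cG_\delta(z)$ is trivial. Rotations
about $z$ preserve the null sets of the law of $h$ on a small ball around $z$.
\end{lemma}

\begin{proof}
Given the fields outside a small ball $B$ centered at $z$, each is a zero-boundary
GFF plus a harmonic function in $B$. A logarithmic cutoff gives a function
supported in $B$ which agrees with the harmonic one on $B(z,\delta)$ and whose
Dirichlet energy tends to $0$ with $\delta$. By the Cameron--Martin theorem, the
conditional law on $B(z,\delta)$ is equivalent to that of the zero-boundary fields
and is within $o(1)$ of it in total variation. This gives the first and last
claims. It also shows that a germ event is independent of the fields outside $B$
for every $B$, hence of itself.
\end{proof}

\subsection{The encoding walks}

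Let $q_m(x,y)$ be the probability that simple random walk goes from $x$ to $y$ in
$m$ steps inside $\mathbb Z_{\ge0}^2$. For $x_0=(\ell-1,0)$ and $m=2j+\ell-1$, the
reflection principle gives \cite{GKS}
\begin{equation}\label{eq:count}
q_m(x_0,0)=\frac{4^{-m}\ell}{(j+1)(j+\ell)}\binom mj\binom{m+2}j .
\end{equation}
This is asymptotic to $c\,\ell m^{-3}e^{-\ell^2/m}$ when $\ell^2=O(m)$, and
Stirling's formula shows that $m/n\to A$ in law in the disk model. Until
Section~\ref{sec:end} we condition on $m$, and so assume that $m$ and $A$ are
deterministic with $m/n\to A$.

\begin{lemma}\label{lem:walk}
The following hold in each of the three models.
\begin{enumerate}[(i)]
\item The rescaled walk converges in law to $Z/2$. In each fixed time interval the
proportion of each of the four steps tends to $1/4$ in probability.
\item For a compact interval $I\subset\TT^\circ$, the law of the steps in $I$ has
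density bounded in $n$ with respect to that of independent steps.
\item The core is nonempty with probability tending to one. In the plane it is
a.s.\ an infinite triangulation. The largest removed bigon containing a triangle
with time in $I$ has $o(n)$ triangles, in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
In the plane, (i) and (ii) are clear. In the finite models we condition on an
event of polynomially small probability, so Hoeffding's inequality gives the
proportions. Given which steps are horizontal, the coordinates are independent
one-dimensional conditioned walks. These converge to Brownian excursions or first
passage bridges \cite{Kai,BCP}, which proves (i).

If $i$ steps precede $I$ and $j$ steps follow it, the density in (ii) at a path
with total increment $y$ is at most
\[
\frac{\sum_xq_i(x_0,x)\,q_j(x+y,0)}{q_m(x_0,0)}
\le\frac{\big(q_{2i}(x_0,x_0)\,q_{2j}(0,0)\big)^{1/2}}{q_m(x_0,0)} .
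\]
For the sphere, where $\ell=1$, this is bounded by \eqref{eq:count}. For the disk
the denominator has order $n^{-5/2}$, and $q_{2i}(x_0,x_0)$ is at most the
half-plane return probability
$4^{-2i}\big(\binom{2i}i^2-\binom{2i}{i+1}^2\big)=O(n^{-2})$.

The edges $e_i,e_j$ are parallel exactly when $\cZ-\cZ_i$ makes a quadrant
excursion from $0$ to $0$ on $[i,j]$. They then bound
$\tr(i+1),\dots,\tr(j)$. In the plane this has probability $O((j-i)^{-3})$.
Summing, each triangle lies in finitely many bigons, and the expected number of
bigons of size at least $\e n$ whose times meet $I$ tends to $0$. In the finite
models, a macroscopic limit of such intervals cannot have an endpoint in
$\TT^\circ$, as there are no cone times. So it is all of $\TT$. This is impossible
in the disk, where $Z_0\ne Z_A$. In the sphere it means that the other side has
$o(n)$ triangles.
\end{proof}

\subsection{Quasiconformal maps and circle packings}

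We use three classical facts \cite{AIM}. A nonconstant continuous
$W^{1,2}_{\rm loc}$ map with $|D\phi|^2\le K\det D\phi$ a.e.\ is a meromorphic
function of a $K$-quasiconformal homeomorphism. The $K$-quasiconformal injections
of a domain into $\Ch$ with three prescribed distinct values form a compact family.
A quasiconformal map whose Beltrami coefficient $\bar\partial\phi/\partial\phi$
vanishes a.e.\ is conformal. We also use the following case of
\cite[Theorem 1.1]{HeS96}.

\begin{theorem}[He--Schramm]\label{thm:HS}
Let $\Omega,\Omega'$ be bounded Jordan domains. For each $n$, consider two equally
oriented packings of one disk triangulation, lying in $\Omega$ and in $\Omega'$.
Suppose that their carriers exhaust these domains and that their largest radii tend
to $0$. If the correspondences between the disks converge locally uniformly to a
map $\Omega\to\Omega'$, then this map is conformal.
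\end{theorem}

\section{The energy estimate}\label{sec:energy}

Let $T(w)$ be the union of the triangles of a finite walk $w$. By induction on the
number of steps it is a closed disk, bounded by the first and last edges $e_k$ and
by a path in each tree.

\begin{definition}\label{def:window}
Fix a realization of the decorated cone and a compact interval $I$. A sequence of
walks $w_n$ with $k_n\to\infty$ steps is a \emph{window over $I$} if, when the
steps are spread evenly over $I$ and multiplied by $2(|I|/k_n)^{1/2}$, the
increments converge uniformly to those of $Z|_I$.

The window has \emph{bounded energy} if there are maps $\psi_n$ from the vertices
of $T(w_n)$ to $\C$ with two properties. First, $|\psi_n(v)-\eta(t)|\to0$ uniformly
over $t$ and over the vertices $v$ of the triangle at time $t$. Second, let $\cE_n$
be the measure which, for each triangle $\{v_1,v_2,v_3\}$, has an atom of mass
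$\max_{i,j}|\psi_n(v_i)-\psi_n(v_j)|^2$ at $\psi_n(v_1)$. Then
\begin{equation}\label{eq:energy}
\limsup_n\cE_n(K)\le C_0|K|\quad\text{for every compact }
K\subset\C\setminus\{\eta(\min I)\},
\end{equation}
where $C_0$ is the universal constant produced by the next proposition.
\end{definition}

\begin{proposition}\label{prop:energy}
From $Z$ and independent randomness one can construct continuous-time simple random
walks $\cZ^n$ on $[0,1]$, of total jump rate $4n$, with the following property.
Every sequence $n\to\infty$ has a subsequence along which the steps of $\cZ^n$
a.s.\ form a window over $[0,1]$ with bounded energy.
\end{proposition}

In the rest of this section we add $\gamma^{-1}\log n$ to $h$, keeping the names
$h,\eta,Z$. The walk then lives on $[0,n]$ and makes each of its four steps at rate
one.

\subsection{A pathwise bound for the dyadic coupling}

Call an interval \emph{dyadic} if it has length at least $1$ and is obtained from
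$[0,n]$ by repeated bisection.

\begin{lemma}\label{lem:kmt}
Let $W$ be a standard Brownian motion and $0<a\le1/10$. From $W$ and independent
randomness one can construct a unit rate Poisson process $P$ on $[0,n]$ such that
$P_n-n-W_n$ is tight in $n$ and the following holds. Suppose that
$|P_n-n-W_n|\le n^a$, and that $\tau\in\R$ and $Y\ge1$ satisfy
\begin{equation}\label{eq:hyp}
\osc_JW\le YS^a|J|^{1/2}\quad\text{for all $S\ge1$ and all dyadic }
J\subset[\tau-S,\tau+S].
\end{equation}
Then for all $S\ge1$, on $[\tau-S,\tau+S]\cap[0,n]$, the oscillation of
$P_t-t-W_t$ and the number of jumps in any unit interval are at most
$C_aY^2S^{3a}$.
\end{lemma}

\begin{proof}
Write $P(J),W(J)$ for increments. Let $P_n$ be the quantile transform of $W_n$.
The Berry--Esseen theorem gives the tightness. If $J$ has dyadic halves $J',J''$,
let $P(J')$ be the $\mathrm{Bin}(P(J),\frac12)$ quantile transform of
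$\xi_J=(W(J')-W(J''))/|J|^{1/2}$. In the smallest intervals place the points
uniformly. The $\xi_J$ and $W_n$ are independent Gaussians, so $P$ is Poisson.
Tusn\'ady's inequality \cite[Lemma 4]{BM} states that
\[
\big|P(J')-\tfrac12P(J)-\tfrac12\sqrt{P(J)}\,\xi_J\big|\le1+\xi_J^2/8 .
\]
Put $d_J=|P(J)-|J|-W(J)|$. The function $x\mapsto\min(x|J|^{-1/2},x^{1/2})$ is
increasing and subadditive, and its value at $|P(J)-|J||$ bounds
$|\sqrt{P(J)}-\sqrt{|J|}|$. Hence
$|\sqrt{P(J)}-\sqrt{|J|}|\le|W(J)||J|^{-1/2}+\sqrt{d_J}$. Using
$2\sqrt{d_J}|\xi_J|\le d_J+\xi_J^2$, we get for either half of $J$
\[
d_{J'}\le\tfrac12d_J+\tfrac12\big|\sqrt{P(J)}-\sqrt{|J|}\big||\xi_J|
+1+\tfrac18\xi_J^2\le\tfrac34d_J+C\big(1+|J|^{-1}(\osc_JW)^2\big).
\]
Suppose that $J$ meets $[\tau-S,\tau+S]$ and $|J|\le2S$. Its $j$th ancestor lies
within $3\cdot2^jS$ of $\tau$, and $n\le2^{j+1}S$ if that ancestor is $[0,n]$.
Iteration gives
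\[
d_J\le CY^2\sum_{j\ge0}(3/4)^j(2^jS)^{2a}\le CY^2S^{2a}.
\]
A subinterval of $[\tau-S,\tau+S]\cap[0,n]$ is a union of $O(\log 2S)$ dyadic
intervals and parts of at most two smallest ones. For a smallest interval,
$P(J)+|J|+\osc_JW\le CY^2S^{2a}$. Both claims follow.
\end{proof}

Let $Z'=(L',R')$ be an independent copy of $Z$. Apply Lemma~\ref{lem:kmt} to the
four independent standard Brownian motions $(L'\pm L)/2$ and $(R'\pm R)/2$, and let
the resulting processes count the steps $(\pm1,0)$ and $(0,\pm1)$. This defines
$\cZ=\cZ^n$. Each coordinate of $\cZ-Z$ is a difference of two of the errors bounded
in the lemma.

\subsection{Bounds at a fixed point}

Work in a $b$-embedding and fix $z\in\D\setminus\{0\}$. All radii below are powers
of two which are at most $\frac12\min(|z|,1-|z|)$. With $h_r(z)$ the circle
average, put
\[
\mu_r=\mu_h(B(z,r)),\qquad \m_r=r^{\gamma Q}e^{\gamma h_r(z)} .
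\]
Given $\e>0$, let $\Lambda_r$ be the least $\Lambda\ge1$ with the following
properties.
\begin{enumerate}[(a)]
\item Every segment in $B(z,r/2)$ of diameter at least $r/32$ has duration at least
$\m_r/\Lambda$. Every branch in $B(z,r/2)$ of diameter at least $r/32$ has length
at least $\sqrt{\m_r}/\Lambda$.
\item If $\eta(J)\subset B(z,r/2)$, then
$\osc_JZ\le\Lambda|J|^{1/2}(1+\m_r/|J|)^\e$.
\item $\mu_r^\e\le\Lambda\m_{r'}^\e$ for every radius $r'\le r$ such that
$\sigma_z(r/4)$ does not cover $B(z,r')$.
\end{enumerate}
From (a), and from (c) with $r'=r$,
\begin{equation}\label{eq:two}
\m_r\le\Lambda_r\mu_r,\qquad\mu_r^\e\le\Lambda_r\m_r^\e .
\end{equation}

\begin{lemma}\label{lem:moments}
For every $p\ge2$ and all sufficiently small $\e$, the expectations
\[
\E\Big[\sup_{r:\,\mu_r\ge1}\big(\Lambda_r\mu_r^{-\e/2}\big)^p\Big]
\qquad\text{and}\qquad
\E\Big[\sup_r\big(\mu_r(1+\m_r)^{-2}\big)^{3/2}\Big]
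\]
are bounded uniformly in $z$, $n$ and $b$.
\end{lemma}

\begin{proof}
By (F3), $\Lambda_r$ and $\mu_r/\m_r$ are fixed functions of the rescaled
unparametrized curve and of the field $h(z+r\,\cdot)-h_r(z)$ on $\D$. This field is
independent of $\m_r$ and has the law of $h^0-\gamma\log|1+r\,\cdot/z|$. The
deterministic term has bounded derivatives on $\frac32\D$. So
$\E(\mu_r/\m_r)^{3/2}\le C$. Moreover, by the Cameron--Martin theorem, the
densities of these laws with respect to one another have bounded moments of every
order.

We claim that $\E\Lambda_r^{p+1}\le C$. For (a) and (b) it is enough, by the last
remark, to show that the least admissible constants have all moments when $n=b=1$,
$z=1/2$ and $r=1/4$. There $\m_r$ is lognormal and may be replaced by $1$. For (b),
Gaussian tails and chaining show that the inequality with $\Lambda=x$ holds for all
$J\subset[-e^x,e^x]$, except with probability $Ce^{x-cx^2}$. Now use
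\eqref{eq:cover}. The first half of (a) follows from \eqref{eq:cell}.

For the second half, fix $k\ge1$ and let $x$ be large. From each
$s\in x^{-1}\mathbb Z$ define stopping times by $s_0=s$ and
\[
s_{i+1}=\inf\{t\ge s_i+1/x:L_t=\textstyle\min_{[s,t]}L\}.
\]
The drops $L_{s_i}-L_{s_{i+1}}$ are independent, and each exceeds $x^{-1/2}$ with a
fixed positive probability. By a union bound, except with superpolynomially small
probability, no such sequence started in $[-x^k,x^k]$ has $\log^2x$ consecutive
drops of size at most $x^{-1/2}$ inside that interval. Consider a left branch whose
times lie in $[-x^k,x^k]$, and let $s$ be the first grid point after its start. Its
later times are running minima from $s$, so they lie in
$\bigcup_i[s_i,s_i+1/x]$. If its length is at most $x^{-1/2}$, it is therefore
covered by $O(\log^2x)$ segments of duration $1/x$. By \eqref{eq:cover} and
\eqref{eq:cell}, except with probability $O(x^{-ck})$, all branches in $B(0,3/4)$
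of length at most $x^{-1/2}$ have diameter $O(x^{-q}\log^2x)<r/32$. As $k$ is
arbitrary, this settles (a).

For (c), H\"older's inequality and Gaussian moments give
$\E[\mu_r/\m_{r'}]\le C(r/r')^{C}$. Take $\theta>0$ small. By \eqref{eq:cover},
except with probability $Cx^{-c\theta}$, only radii $r'\ge rx^{-\theta}$ occur in
(c). The largest of the ratios $\mu_r/\m_{r'}$ thus exceeds $x$ with probability at
most $Cx^{-c\theta}+Cx^{C\theta-1}$. Its $\e$th power has a bounded moment of order
$p+1$ when $\e$ is small. This proves the claim.

As $r$ is repeatedly halved, $\log\m_r$ performs a Gaussian random walk with a
fixed negative drift. Its expected number of visits to a unit interval is bounded,
whatever its starting point. So $\sum_r\E\min(\m_r,1/\m_r)^\e\le C$. By
\eqref{eq:two}, the first supremum in the lemma is at most
$\sum_r\Lambda_r^{p+1}\min(\m_r,1/\m_r)^\e$. The second is at most
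$\sum_r(\mu_r/\m_r)^{3/2}\min(\m_r,1/\m_r)^\e$. Independence finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:energy}}

Take $p=6000$, choose $\e\le1/300$ as in Lemma~\ref{lem:moments}, and let $a=4\e$.
Label the triangles by their jump times. For each vertex $v$ let $t_v$ be the time
of the first triangle containing it, and set $\psi_n(v)=\eta(t_v)$. Put
\[
\rho_t=\max\{|\eta(t)-\psi_n(v)|:v\text{ a vertex of triangle }t\},\qquad
N(z)=\#\{t:|z-\eta(t)|<\rho_t\}.
\]
If $v$ is a left vertex of triangle $t$, then $d_\cL(t,t_v)\le2$, so
\begin{equation}\label{eq:tree}
d_L(t,t_v)\le2+2\osc_{[t_v,t]}(\cL-L).
\end{equation}
The same holds on the right.

\medskip\noindent\emph{Step 1: a global event.}
With probability tending to one, each of the four Brownian motions satisfies
\begin{equation}\label{eq:global}
|P_n-n-W_n|\le n^a,\qquad\osc_JW\le n^{a/2}|J|^{1/2}\ \text{ for all dyadic }J .
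\end{equation}
Lemma~\ref{lem:kmt} then gives $\sup_{[0,n]}|\cZ-Z|\le Cn^{4a}=o(\sqrt n)$. By
\eqref{eq:tree}, (F1) and compactness, $\max_t\rho_t\to0$ in probability. The jump
times are asymptotically evenly spread, so only \eqref{eq:energy} remains to be
proved.

Let $\delta=\delta_n$ be a radius which tends to $0$ slowly enough. Then the
following event $G_n$ has probability tending to one: \eqref{eq:global} holds;
$\max_t\rho_t\le\delta/8$; all visits to $\D$ occur in a time interval of length
$n^{3/2}$; and every segment of duration $\sqrt n$ that meets $\D$ has diameter
less than $\delta/4$.

Fix a compact set $K\subset\D\setminus\{0\}$ and $z\in K$, and let $\tau$ be the
time at which $\eta$ hits $z$. Let $Y'$ be the least constant such that
$\osc_JZ'\le Y'S^a|J|^{1/2}$ whenever $1\le S\le\sqrt n$,
$J\subset[\tau-S,\tau+S]$ and $|J|\ge1$. Since $Z'$ is independent of $\tau$, all
moments of $Y'$ are bounded. Set
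\[
X=1\vee Y'\vee\sup_{r\le\delta:\,\mu_r\ge1}\Lambda_r\mu_r^{-\e/2},\qquad
U=\sup_{r\le\delta}\mu_r(1+\m_r)^{-2}.
\]
If $r\le\delta$ and $\mu_r\ge1$, and $r'$ is as in (c), then
\begin{equation}\label{eq:X}
\mu_r^{\e/2}\le X\m_{r'}^\e,\qquad\text{and in particular}\qquad
\Lambda_r\le X^2\m_r^\e .
\end{equation}
In the next two steps we prove that
\begin{equation}\label{eq:N}
N(z)\le CUX^{800}\quad\text{on }G_n .
\end{equation}

\medskip\noindent\emph{Step 2: the coupling error near $\tau$.}
Let $1\le S\le\sqrt n$, and let $r$ be the least radius with
$\eta([\tau-S,\tau+S])\subset B(z,r/2)$. Then $r\le\delta$ and $\mu_r\ge2$, and the
segment has diameter at least $r/4$. By (a) and \eqref{eq:X},
$\m_r\le2SX^2\m_r^\e$, so $\m_r\le(2SX^2)^2$. For $J\subset[\tau-S,\tau+S]$ with
$|J|\ge1$, property (b) now gives
\[
\osc_JZ\le X^2(1+\m_r)^{2\e}|J|^{1/2}\le CX^3S^a|J|^{1/2}.
\]
So \eqref{eq:hyp} holds with $Y=CX^3$; for $S>\sqrt n$ it follows from
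\eqref{eq:global}. Consequently, for every $S\ge1$, the oscillation of $\cZ-Z$ and
the number of jumps per unit interval are at most $CX^6S^{12\e}$ on
$[\tau-S,\tau+S]\cap[0,n]$.

\medskip\noindent\emph{Step 3: counting.}
Assume $N(z)>0$. Let $r$ be the least radius such that every time $t$ counted by
$N(z)$ satisfies
\begin{equation}\label{eq:r}
\rho_t\le r/8\qquad\text{and}\qquad\eta([t-1,t+1])\subset B(z,r/2).
\end{equation}
Then $r\le\delta$ and $\mu_r\ge2$. Let $\hat r\in[r,\delta]$ be the least radius
such that $\sigma_z(\hat r/2)$ covers $B(z,r)$, and let $\hat r=\delta$ if there is
none. All visits to $B(z,r)$ occur within time $S=\mu_{\hat r}^3$ of $\tau$. In the
first case this is because $\sigma_z(\hat r/2)$ has duration at most
$\mu_{\hat r}$, and in the second because $\mu_\delta\ge\sqrt n$. In both cases
$\sigma_z(\hat r/4)$ does not cover $B(z,r)$, so
$\mu_{\hat r}^{\e/2}\le X\m_r^\e$ by \eqref{eq:X}. The bound of Step 2 for this $S$
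is therefore at most
\[
\mathsf E:=CX^{78}\m_r^{72\e},
\]
and $\mathsf E\ge1$.

Some counted $t$ violates \eqref{eq:r} for the radius $r/2$. If $\rho_t>r/16$,
then $\eta(t)$ and some $\eta(t_v)$ are points of $B(z,r/4)$ at distance more than
$r/16$. By \eqref{eq:tree} they are joined by two branches of total length at most
$4\mathsf E$. One of these has an initial piece of diameter $r/32$, so (a) gives
$\sqrt{\m_r}\le4\Lambda_r\mathsf E$. Otherwise $\eta([t-1,t+1])$ has diameter at
least $r/8$, and (a) gives $\m_r\le2\Lambda_r$. Either way,
\[
\sqrt{\m_r}\le4\Lambda_r\mathsf E\le CX^{80}\m_r^{73\e}.
\]
As $73\e\le1/4$, we get $\m_r\le CX^{320}$ and $\mathsf E\le CX^{158}$. By
\eqref{eq:r}, the counted times lie in at most $\mu_r$ of the intervals
$[j,j+1]$, $j\in\mathbb Z$. Thus
$N(z)\le\mu_r\mathsf E\le U(1+\m_r)^2\mathsf E$, which proves \eqref{eq:N}.

\medskip\noindent\emph{Step 4: averaging over $z$.}
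Write $V_n(z)=UX^{800}$. Lemma~\ref{lem:moments} and H\"older's inequality give
$\E V_n(z)^{5/4}\le C$, with $C$ universal. The variable $V_n(z)$ is a function of
$Y'$ and of a $\cG_{2\delta_n}(z)$-measurable variable. For $z\ne z'$, the hitting
times differ by more than $2\sqrt n$ with probability tending to one. On that
event, given the fields, the two variables $Y'$ are independent and have a
deterministic law. By Lemma~\ref{lem:germ}, $V_n(z)$ and $V_n(z')$ are
asymptotically independent. Hence for each $x$ the variance of
$\int_K(V_n\wedge x)$ tends to $0$, while $\E(V_n-x)_+\le Cx^{-1/4}$. It follows
that $\int_KN\le C|K|+o(1)$ in probability.

If $K'\subset K^\circ$ is compact and $\max_t\rho_t$ is small enough, then
\[
\cE_n(K')\le4\sum_{t:\,B(\eta(t),\rho_t)\subset K}\rho_t^2\le\frac4\pi\int_KN(z)\,dz .
\]
Pass to a subsequence along which these bounds hold a.s.\ for all $b\in\mathbb N$
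and all finite unions $K$ of rational squares. The inequality \eqref{eq:energy} is
invariant under dilation, so it follows from (F4) and outer approximation. \qed

\section{Quasiconformal limits of the embeddings}\label{sec:qc}

This section is deterministic. Let $w_n$ be a window over $I$ with bounded energy,
for a realization with the a.s.\ properties of Section~\ref{sec:mot}, and let
$D=\eta(I)$.

\subsection{Comparison homeomorphisms}

\begin{lemma}\label{lem:homeo}
There are homeomorphisms $H_n:D\to T(w_n)$ such that, uniformly in $t$, the
preimage of the triangle at time $t$ lies within $o(1)$ of $\eta(t)$.
\end{lemma}

\begin{proof}
Cut $I$ into $q$ equal parts and cut $w_n$ accordingly into blocks. Each block
gives a closed disk. Split its first and last edges at their midpoints, and regard
each half as a prolongation by height $1/2$ of the adjacent tree path. The blocks
are then glued by the rule in (F2), with $\cL_k+\frac12$ in place of $L_{t_p}$ and
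the block minima of $\cL$ in place of $a_p$. The numbers $L_{t_p}$ and $a_p$ are
distinct, so for large $n$ their discrete counterparts come in the same order.
Choose an increasing homeomorphism of $\R$ which takes one list to the other, and
do the same for $R$. These two maps define compatible homeomorphisms from the cell
boundaries to the block boundaries. Extend them to the interiors, and let
$q\to\infty$ slowly.
\end{proof}

An \emph{extension} of the window is a sequence $\wh T_n$ of Mullin triangulations
of the disk, sphere or plane, whose walks contain $w_n$, whose cores are nonempty,
and in which every removed bigon containing a triangle of $T(w_n)$ has $o(k_n)$
triangles. One extension is the \emph{completion}. It is obtained by prepending
up-steps and appending down-steps, as few as possible and in a fixed order, so as
to form a quadrant excursion from $0$ to $0$. Its bigons are small by the cone time
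argument of Lemma~\ref{lem:walk}.

A relatively open set $O$ with $D^\circ\subset O\subset D\setminus\eta(\partial I)$
is \emph{free} for the extension if, for each compact $K\subset O$ and large $n$,
the set $H_n(K)$ meets no triangle outside $T(w_n)$. The set $D^\circ$ is always
free.

Let $\pi_n:\wh T_n\to\Sigma_n$ be the collapse. Call a closed polygon of
$\Sigma_n$, or in the packing case the closed star of a vertex, a \emph{piece}. For
compact $K\subset O$ we have:
\begin{equation}\label{eq:small}
\parbox{0.85\textwidth}{if a piece meets $\pi_nH_n(K)$, then its preimage under
$\pi_n$ lies in $T(w_n)$ for large $n$, and its preimage in $D$ has diameter
$o(1)$, uniformly over such pieces.}
\end{equation}
Indeed, each point of the preimage is reached from $H_n(K)$ through boundedly many
triangles and removed bigons. For polygons this uses that a collapsed face has all
its vertices on the edge or vertex to which it collapses. A removed bigon near $K$
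consists of $o(k_n)$ consecutive triangles, at times away from $\partial I$. So
Lemma~\ref{lem:homeo} applies to each link of the chain.

\subsection{A length--area inequality}

Let $f_n=g_n\circ\pi_n$ be embeddings of an extension, let $O$ be free, and put
$\phi_n=f_n\circ H_n$. The set function $\alpha_n(\cdot)=\area\phi_n(\cdot)$ is a
measure of mass at most $4\pi$, because $f_n$ is injective over the complement of
the embedded edges.

\begin{lemma}\label{lem:area}
Suppose that $D\cap\ol B(x,5r)\subset O$. Let $E\subset D\cap B(x,r)$ and
$E'\subset D\setminus B(x,4r)$ be connected. For large $n$ and a universal $C_1$,
\[
\min\big(\diam\phi_n(E),\diam\phi_n(E')\big)^2
\le C_1\,\alpha_n\big(\{y\in D:r<|y-x|<4r\}\big).
\]
\end{lemma}

\begin{proof}
Write $\alpha$ for the area on the right. On the vertices of $T(w_n)$ let $u(v)$ be
$|\psi_n(v)-x|/r$ truncated to $[2,3]$, and let $u=3$ on all other vertices. For
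large $n$, \eqref{eq:energy} gives
\begin{equation}\label{eq:dir}
\sum_{\text{edges }vv'\text{ of }\wh T_n}(u(v)-u(v'))^2
\le3r^{-2}\cE_n(\ol B(x,4r))\le C .
\end{equation}
By \eqref{eq:small}, the pieces on which $u$ varies are embedded inside the image
of the annulus. We find a compact set $\Gamma$ which separates $\phi_n(E)$ from
$\phi_n(E')$ in $\Delta_n=g_n(\Sigma_n)$ and can be covered by round disks of total
diameter at most $C\sqrt\alpha$.

\emph{Circle packing.} For $2<s<3$ take the union of the core triangles with
$u\le s$ at all three vertices, and let $\Gamma_s$ be the image of its relative
boundary. This set is covered by the disks $P_v$ of those $v$ which have a neighbor
$v'$ with $u(v)\le s<u(v')$. The integral over $s$ of their total diameter is at
most
\[
\sum_v\max_{v'\sim v}|u(v)-u(v')|\,\diam P_v .
\]
The core is a subgraph of $\wh T_n$, and the disks have disjoint interiors. So the
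sum is at most $C\sqrt\alpha$ by \eqref{eq:dir} and Cauchy--Schwarz.

\emph{Uniformization.} On a polygon with center $c$ and corners $v_i$, extend $u$
as $u(c)+\sum_i(u(v_i)-u(c))\lambda_i$. Here $\lambda_i(y)=(1-|y-v_i|)_+$, except
that on a triangle we use barycentric coordinates. The extension is linear on each
side, hence continuous on $\Sigma_n$. The $\lambda_i$ have bounded energy and
bounded overlap, and each corner is joined to $c$ by its own edge of $\wh T_n$. So
$\int|\nabla u|^2\le C$ by \eqref{eq:dir}. For $\Gamma_s=g_n(\{u=s\})$, the coarea
formula gives
\[
\int_2^3\operatorname{length}(\Gamma_s)\,ds\le\int|\nabla u|\,|g_n'|\le C\sqrt\alpha .
\]

In both cases some $\Gamma_s$ will do, and we may assume that $\alpha$ is small.
Take a finite cover, and merge disks that meet until their closures are disjoint.
This does not increase the total diameter. The set $\Delta_n$ is a sphere, a
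punctured sphere or a round disk, so it meets every circle in a connected set.
Hence removing our disks leaves it connected. What remains cannot meet both
$\phi_n(E)$ and $\phi_n(E')$, so one of these lies in a single disk.
\end{proof}

\subsection{Compactness}

Let $v_n(t)$ be the left endpoint of the edge $e_k$ at time $t$. The embeddings are
\emph{normalized} if, for three fixed times in $I^\circ$, they send the vertices
$v_n(t)$ to three distinct points which do not depend on $n$. By \eqref{eq:small}
this can be arranged by M\"obius maps for large $n$.

\begin{proposition}\label{prop:qc}
For normalized embeddings, every subsequence of $\phi_n$ has a further subsequence
which converges locally uniformly on $O$. The limit $\phi$ is injective and
$K_0$-quasiconformal on $D^\circ$, with $K_0$ universal. If $\phi'$ is such a limit
for a second extension, along the same subsequence and with embeddings of the same
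kind, then $\phi'\circ\phi^{-1}$ is conformal on $\phi(D^\circ)$.
\end{proposition}

\begin{proof}
Let $x\in O$. Choose a continuum $E'\subset D^\circ\setminus\{x\}$ containing
neighborhoods of two of the three marked points $\eta(t)$. Then
$\diam\phi_n(E')\ge c$ for large $n$. Among $k$ small disjoint annuli around $x$,
one has $\alpha_n$-measure at most $4\pi/k$. As $D$ is locally connected,
Lemma~\ref{lem:area} gives, for large $k$, a neighborhood $E$ of $x$ with
$\limsup_n\diam\phi_n(E)\le Ck^{-1/2}$. The Arzel\`a--Ascoli argument yields a
continuous limit $\phi$. We may assume that $\alpha_n\to\alpha$ weakly as well.

For $x$ in a compact subset of $D^\circ$ and small $r$, the lemma now gives
\[
\big(\diam\phi(B(x,r))\big)^2\le C_1\alpha(\ol B(x,4r))
\le C_1\area\phi(\ol B(x,5r)),
\]
where the second inequality follows from uniform convergence. Integrating the first
inequality in $x$ bounds the difference quotients of $\phi$ in $L^2$. So
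$\phi\in W^{1,2}_{\rm loc}$. For a.e.\ $x$ we have $\alpha(\ol B(x,4r))=O(r^2)$, so
$\phi$ is differentiable a.e.\ by Stepanov's theorem. Letting $r\to0$ at such a
point gives $|D\phi|^2\le K_0|\det D\phi|$. Since $\phi$ is a locally uniform limit
of orientation preserving injections, $\det D\phi\ge0$. Thus $\phi$ is a
nonconstant meromorphic function of a quasiconformal homeomorphism. Its local
degrees are positive, so it is injective, as in Hurwitz's theorem.

Near a compact subset of $D^\circ$ the collapses in the two extensions remove the
same small parts of $T(w_n)$, by \eqref{eq:small}. So the two surfaces $\Sigma_n$
agree there. For uniformization, $\phi'\circ\phi^{-1}$ is then a locally uniform
limit of the conformal maps $g_n'\circ g_n^{-1}$.

For packings, take concentric balls $B''\Subset B'\Subset B\Subset D^\circ$. After
M\"obius maps, $\phi(B)$ and $\phi'(B)$ are bounded. Among the simple cycles of the
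core which have their vertices in $H_n(B')$ and surround $H_n(B'')$, take one which
encloses the most triangles. It has no outer chord, so the disks on and inside it
form a packing of a disk triangulation. Let $B''\uparrow B$ slowly and apply
Theorem~\ref{thm:HS} with $\Omega=\phi(B)$ and $\Omega'=\phi'(B)$.
\end{proof}

\section{Convergence of tree-weighted maps}\label{sec:conv}

Fix a kind of embedding. Call a window \emph{conformal} if it has bounded energy and
all the limits in Proposition~\ref{prop:qc} are conformal on $D^\circ$. By the last
part of that proposition, it is enough to check this for one extension.

\subsection{The i.i.d.\ walk case}\label{sec:iid}

Take the walks $\cZ^n$ of Proposition~\ref{prop:energy}. For an interval
$I\subset[0,1]$, embed the completion of the steps in $I$ by a fixed rule, sending
the vertices at the three quartile times to $0,1,\infty$. Let $c^n_I(t)$ be the
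image of $v_n(t)$, and set $c^n_I=0$ if this is not defined. We view $c_I^n$ as an
element of $L^1(I;\Ch)$. It is a function of the increments of $\cZ^n$ on $I$ alone.

\begin{proposition}\label{prop:iid}
The pairs $(Z,c^n_{[0,1]})$ are tight. In every subsequential limit
$c_{[0,1]}=\phi\circ\eta$, where $\phi$ is conformal on $\eta([0,1])^\circ$.
\end{proposition}

\begin{proof}
Fix intervals $I_1,\dots,I_q\subset I_0=[0,1]$. Let $\cQ$ be the set of tuples
$(\phi_i\circ\eta|_{I_i})_{i\le q}$ in which $\phi_i$ is a normalized
$K_0$-quasiconformal injection of $\eta(I_i)^\circ$ and $\phi_i\circ\phi_0^{-1}$ is
conformal. This is a compact set determined by $Z$. Bounded energy passes to
subintervals, and $\eta(t)\in\eta(I_i)^\circ$ for a.e.\ $t\in I_i$. So by
Propositions~\ref{prop:energy} and~\ref{prop:qc}, the distance from
$(c^n_{I_i})_i$ to $\cQ$ tends to $0$ in probability. The tuples are therefore
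tight, and their joint limits with $Z$ lie in $\cQ$.

Fix a subsequence along which $(Z,c^n_{[0,\delta]})$ converges in law for every
$\delta=2^{-j}$, $j\ge0$. Let $\kappa_\delta(\zeta,\cdot)$ be the limiting
conditional law of the curve given $Z|_{[0,\delta]}=\zeta$. Write
$c_{[0,1]}=\phi\circ\eta$, and let $\beta$ be the Beltrami coefficient of $\phi$ in
a $b$-embedding. Here $(h,h^{\rm IG})$ is sampled given $Z$, independently of the
limiting curves.

Now take $I_1,\dots,I_q$ of length $\delta$ with disjoint interiors, and pass to a
further subsequence. The walks have independent stationary increments and converge
to $Z$. So in the limit the pairs formed by $c_{I_i}$ and the increments $\zeta_i$
of $Z$ on $I_i$ are i.i.d., up to time translation, and are independent of the
other increments of $Z$. Given $(h,h^{\rm IG})$, the $c_{I_i}$ are thus independent
with laws $\kappa_\delta(\zeta_i,\cdot)$. Moreover, on $\eta(I_i)$ the coefficient
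$\beta$ agrees a.e.\ with that of $\phi_i$, which is determined by $c_{I_i}$ and
$\eta|_{I_i}$.

If the $I_i$ partition $[0,1]$ and $F$ is a bounded function, it follows that
\[
\operatorname{Var}\Big(\int_{\eta([0,1])}F\beta\ \Big|\ h,h^{\rm IG}\Big)
\le\|F\|_\infty^2\sum_i|\eta(I_i)|^2 .
\]
The right side tends to $0$ with $\delta$, so $\beta$ is determined by
$(h,h^{\rm IG})$.

For $s\in\R$, let $\beta_{s,\delta}(z)$ be the mean of the Beltrami coefficient at
$z$ of the map $\wt\phi$ defined by $c=\wt\phi\circ\eta(s+\cdot)$, where $c$ has law
$\kappa_\delta(Z_{s+\cdot}-Z_s,\cdot)$. We take a Beltrami coefficient to be $0$
wherever the map has no nonsingular derivative. For each fixed
$s\in[0,1-\delta]$ we have shown that a.s.
\[
\beta=\E[\beta\mid h,h^{\rm IG}]=\beta_{s,\delta}\quad\text{a.e.\ on }
\eta([s,s+\delta]).
\]
With $\tau$ the hitting time of $z$, define
\[
\beta_*(z)=\lim_{\delta=2^{-j}\to0}\frac1\delta\int_{\tau-\delta}^\tau
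\beta_{s,\delta}(z)\,ds ,
\]
and put $\beta_*(z)=0$ if there is no limit. By Fubini's theorem,
$\beta=\beta_*$ a.e.\ on $\eta([0,1])$.

Fix $z\in\D\setminus\{0\}$. The variable $\beta_*(z)$ depends only on an arbitrarily
short segment through $z$ and on the increments of $Z$ along it. It does not depend
on the value of $\tau$. By (F3) and Lemma~\ref{lem:germ}, it is a.s.\ constant.
Rotating $(h,\eta)$ about $z$ by an angle $\theta$ multiplies it by $e^{2i\theta}$
and preserves null sets near $z$. So the constant is $0$. Hence $\beta=0$ a.e.\ on
$\D\cap\eta([0,1])$, and we let $b\to\infty$.
\end{proof}

We now remove the special coupling. Let $I_1\subset I_2\subset\cdots$ be compact
intervals which exhaust $\TT^\circ$, in any of the three models.

\begin{lemma}\label{lem:transfer}
Every sequence $n\to\infty$ has a subsequence along which the walks of the model
can be coupled with $Z$ so that the following holds a.s. The convergences in
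Lemma~\ref{lem:walk} hold, and for each $j$ the steps in $I_j$ form a conformal
window, for a cone curve $\eta_j$ whose boundary length increments on $I_j$ are
those of $Z$.
\end{lemma}

\begin{proof}
Fix $j$. By scaling, identify $I_j$ with $[0,1]$, and let $k$ be the number of steps
in it. Take the walk of Proposition~\ref{prop:energy} with parameter
$\lceil(k+k^{2/3})/4\rceil$. With probability tending to one it has between $k$ and
$k+o(k)$ steps. Its completion is then an extension of its first $k$ steps, which we
call $w$.

Let $\Theta$ record the cone pair $(Z,\eta)$, the rescaled walk, its rescaled jump
counting function, the values of $\psi$ on the triangle at time $t$ as a function of
$t$, the measure $\cE$ in the vague topology on $\C\setminus\{0\}$, and the curve
$c_{[0,1]}$. By Propositions~\ref{prop:energy} and~\ref{prop:iid}, the laws of
$\Theta$ are tight. In every limit, a.s., the walk is $Z$, the counting function is
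linear, the values of $\psi$ are $\eta$, the measure is at most $C_0$ times Lebesgue
measure, and the curve is a conformal image of $\eta$.

Attach $\Theta$ to the walk of the model by sampling it from its conditional law
given $w$, with $w$ equal to the steps in $I_j$. By Lemma~\ref{lem:walk}(ii), the new
law of $\Theta$ is at most a constant times the old one. So it is still tight, and
its limits have the same a.s.\ properties. Do this for every $j$, take a joint
subsequential limit with the whole walk and the quantities in Lemma~\ref{lem:walk},
and apply Skorokhod's theorem. Each window then has bounded energy. For the attached
extension, any limit $\phi$ in Proposition~\ref{prop:qc} satisfies
$\phi\circ\eta_j=c_{[0,1]}$ a.e., and so is conformal.
\end{proof}

Fix a realization of this coupling. The triangulations $T^n$ of the model are an
extension of every one of the windows. By (F5), $\eta=\chi_j\circ\eta_j$ on $I_j$
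for a homeomorphism $\chi_j$ which is conformal in the interior. We use $\chi_j$ to
identify $\eta_j(I_j)$ with $\eta(I_j)$.

Let $(\Delta,o)$ be $(\ol\D,1)$ in the disk model and $(\Ch,\infty)$ otherwise. The
relatively open sets
$O_j=\Delta\setminus(\{o\}\cup\eta(\TT\setminus I_j^\circ))$ increase to
$\Delta\setminus\{o\}$. They are free. In the sphere and the plane this is because
$O_j=\eta(I_j)^\circ$. In the disk, a failure would give triangles with a common
vertex whose times tend to $s\notin I_j^\circ$ and to $t$ with $\eta(t)\in O_j$.
Then $d_L(s,t)=0$ or $d_R(s,t)=0$, where for $\tr(0)$ we take $s=0$ or $s=A$. So
$\eta(s)=\eta(t)$, a contradiction.

Let $\wt f_n$ be embeddings of $T^n$, normalized at three times in $I_1^\circ$. By
Proposition~\ref{prop:qc} and a diagonal argument, every subsequence has a further
subsequence along which the maps $\phi_n$ converge on each $O_j$. The limits agree,
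since each sends $\eta(t)$ to $\lim\wt f_n(v_n(t))$. We obtain a continuous map
$\phi$ on $\Delta\setminus\{o\}$ which is injective and conformal in the interior.

\subsection{The disk topology case}\label{sec:disk}

The image of $\wt f_n$ is a closed round disk $\Delta_n$. Since $O_j$ is free,
$\phi_n$ maps each compact subset of $O_j\cap\partial\D$ into $\partial\Delta_n$ for
large $n$. Along a subsequence $\partial\Delta_n$ converges to a circle or to a
point. A point is impossible, because a nonconstant meromorphic function cannot be
constant on a boundary arc. After composing with a convergent sequence of M\"obius
maps we may thus assume that $\Delta_n=\ol\D$. By Schwarz reflection, $\phi$ extends
to an injective meromorphic function on $\Ch\setminus\{o\}$. So it is a M\"obius map
preserving $\D$, and after a further composition it is the identity.

It remains to control the triangles near the root. Let $\rho$ be small, and let
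$V_i$ be the spherical $i\rho$-neighborhood of $o$ in $\Delta$. Choose $j$ with
$\Delta\setminus V_1\subset O_j$. If $\eta(t)\notin V_1$, the image of the triangle
at time $t$ is uniformly within $o(1)$ of $\eta(t)$. On $\Delta\setminus V_2$ the
maps $\phi_n$ converge uniformly to the identity and send points of
$\partial\Delta$ into $\partial\Delta$. Winding numbers show that
\begin{equation}\label{eq:onto}
\phi_n(\Delta\setminus V_2)\supset\Delta\setminus V_3\quad\text{for large }n .
\end{equation}
If $\eta(t)\in V_1$, then by \eqref{eq:small} the triangle at time $t$ shares no
fiber of $\pi_n$ with $H_n(\Delta\setminus V_2)$. Its image therefore lies in $V_3$.
As $\rho$ is arbitrary,
\begin{equation}\label{eq:unif}
\sup\{d_{\rm sp}(x,\eta(t)):t\in\TT,\ x\in\wt f_n(\tr(k(t)))\}\to0 .
\end{equation}
Let $f_n$ be the embedding onto $\ol\D$ which sends $v_n(A/2)$ to $0$ and $v_n(0)$
to $1$. By \eqref{eq:unif} it differs from $\wt f_n$ by automorphisms which tend to
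the identity. So \eqref{eq:unif} holds for $f_n$.

\subsection{The sphere and whole-plane topology cases}

Here $\phi$ is injective and meromorphic on $\C$. It is a M\"obius map, and we may
assume that it is the identity. The proofs of \eqref{eq:onto} and \eqref{eq:unif}
apply unchanged. On the sphere, \eqref{eq:unif} passes as before to the embedding
$f_n$ which sends $v_n(0),v_n(1/4),v_n(1/2)$ to $\infty,1,0$.

In the plane the law of the infinite map does not depend on $n$. Suppose that
$\Sigma$ is not parabolic with positive probability. On that event let $D_n$ be the
hyperbolic diameter of the image of $\bigcup_{|k|\le n}\tr(k)$ in $\D$. For a fixed
map, $D_n$ increases and is eventually positive. In our coupling, on the other hand,
the image of these triangles under $\wt f_n$ stays bounded by \eqref{eq:unif}, while
the round disk $\wt f_n(T^n)$ eventually contains every compact subset of $\C$ by
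\eqref{eq:onto}. So $D_n\to0$ in probability on this event along a subsequence,
which is a contradiction.

Thus $\Sigma$ is a.s.\ parabolic. The point omitted by $\wt f_n$ tends to $\infty$,
by \eqref{eq:onto}. So the embedding $f_n$ onto $\C$ which sends $v_n(0),v_n(1)$ to
$0,1$ satisfies \eqref{eq:unif} with $\eta/\eta(1)$ in place of $\eta$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

The statements about $\Sigma$ and $M$ follow from Lemma~\ref{lem:walk} and the
previous subsection. In each model $f_n$ can be chosen as a function of the walk,
and its limit did not depend on any of the subsequences. Hence the rescaled walk,
the curve $t\mapsto f_n(v_n(t))$ and the largest diameter of an embedded triangle
converge jointly in law along the full sequence. In the disk this holds whenever
$m/n\to A$, for a.e.\ $A$, and so it also holds jointly with the random $m/n$.
Skorokhod's theorem gives a coupling in which Assertions 2 and 3 hold. In the plane
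we multiply $f_n$ by $\eta(1)$.

A disk of the packing, or an embedded face of $M$, is covered by the images of the
triangles around one vertex of $T^n$. So Assertion 3 implies Assertion 1.

With at most one exception each, the vertices of $M$ correspond to the down-steps of
$\cL$ and its faces to the down-steps of $\cR$. Each is incident to the triangle of
its step. By Lemma~\ref{lem:walk}(i), the times of either family, with mass
$4/\bar n$ each, converge to Lebesgue measure on $\TT$. The vertices of $T^n$ consist
of both families. Since $\eta$ pushes Lebesgue measure to $\mu_h$, Assertions 1
and 3 give the convergence of the area measures. In the plane we also use that
$\eta(\pm\infty)=\infty$ and that $\mu_h(\partial B(0,r))=0$ a.s.

In the disk, all boundary edges but one lie on the triangles at which $\cL$ first
reaches the levels $\ell-2,\dots,0$. For a.e.\ $y\in[0,2]$, the rescaled first
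passage time at level $\lfloor y\sqrt n/2\rfloor$ converges to that of $L$ at $y$.
Assertion 3 and (F5) give the convergence to $\nu_h$. \qed

\end{document}
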